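\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\usepackage[left=3.2cm,right=3.2cm,bottom=3.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\e{\epsilon}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\M{{\mathcal M}}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[A short proof of the pressure at infinity inequality]{A short proof of the pressure at infinity inequality on countable Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Velozo proved that, on a countable Markov shift, the pressure at infinity bounds the free energy that a sequence of invariant measures can carry away when it loses mass. We give a short proof of this theorem from classical facts of ergodic theory. After inducing on a finite set of symbols, the free energy becomes an infimum of series to which Fatou's lemma applies. The argument needs only uniform continuity of the potential and finiteness of its pressure.
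\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Countable Markov shifts are the symbolic models of non-uniform hyperbolicity. They arise from inducing schemes \cite{y} and from Markov partitions of surface diffeomorphisms \cite{sa3}. Since they are not compact, a sequence of invariant probability measures may lose mass in the limit, and the classical semi-continuity argument for the existence of equilibrium states breaks down. To repair it, one has to know how much free energy can leave with the lost mass. Velozo answered this question in \cite{v}, and the purpose of this article is to give a simple proof of his answer.

\subsection{Statement of the main result}
Let $(\Sigma,\sigma)$ be a countable Markov shift (CMS) and $\phi:\Sigma\to\R$ a continuous function, called a potential. Write $\M_\phi(\sigma)$ for the set of invariant probability measures $\mu$ with $\int\phi\,d\mu>-\infty$. The pressure and the pressure at infinity of $\phi$ are
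$$P(\phi)=\sup_{\mu\in\M_\phi(\sigma)}\Big(h_\mu(\sigma)+\int\phi\,d\mu\Big),\qquad
P_\infty(\phi)=\sup_{(\mu_n)_n\to0}\limsup_{n\to\infty}\Big(h_{\mu_n}(\sigma)+\int\phi\,d\mu_n\Big).$$
The second supremum is over the sequences in $\M_\phi(\sigma)$ along which the measure of each cylinder tends to zero. We use the conventions $\sup\emptyset=-\infty$ and $0\cdot(-\infty)=0$.

\begin{theorem}\label{main}
Let $(\Sigma,\sigma)$ be a transitive CMS and $\phi$ a uniformly continuous potential with $P(\phi)<\infty$. Let $\mu\in\M_\phi(\sigma)$ and $\lambda\in[0,1]$. If a sequence $(\mu_n)_n$ in $\M_\phi(\sigma)$ converges on cylinders to $\lambda\mu$, then
\begin{equation}\label{eq:main}
\limsup_{n\to\infty}\Big(h_{\mu_n}(\sigma)+\int\phi\,d\mu_n\Big)\le\lambda\Big(h_\mu(\sigma)+\int\phi\,d\mu\Big)+(1-\lambda)P_\infty(\phi).
\end{equation}
The bound is sharp: if $P_\infty(\phi)>-\infty$, then for every $\mu$ and $\lambda$ there is such a sequence for which equality holds.
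\end{theorem}

When $P_\infty(\phi)=-\infty$, equality is automatic for $\lambda<1$, and the constant sequence attains it for $\lambda=1$.

Theorem \ref{main} contains \cite[Theorem 1.3]{v}, which has two further hypotheses. One is that $\var_2(\phi)<\infty$. The other is that $\liminf_n\int\phi\,d\mu_n>-\infty$ or that $P(t\phi)<\infty$ for some $t\in[0,1)$. Our proof uses neither. The case $\phi=0$ is due to Iommi, Todd and Velozo \cite[Theorems 1.1 and 1.4]{itv}. Related inequalities hold for homogeneous flows \cite{ekp}, for geodesic flows \cite{gst} and for suspension flows \cite{v,ijv}. See \cite{rs} for the connection with strong positive recurrence, and \cite{iv2,irv} for applications to duality and large deviations.

The only earlier proof that we know is the one in \cite{v}, and it takes the theorem of \cite{itv} as its input. That theorem is applied to an auxiliary shift of finite entropy, built by subdividing edges, whose entropy at infinity has to be computed. A chain of approximations then gives the result for the full shift. The general case is reached by inducing on one symbol, treating recurrent and transient potentials separately with Sarig's discriminant theorem \cite{sa2}, and passing from mixing to transitive shifts.

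We use none of these results. Our proof rests on one formula. Let $\psi$ be a potential of negative pressure that depends on two coordinates, and let $B$ be a finite set of symbols. For an invariant measure $\nu$, the free energy carried by the orbits that keep visiting $B$ equals
$$\inf_{k\ge1}\ \frac1k\sum_{w}\nu[w]\log\frac{e^{\psi_w}}{\nu[w]},$$
where $w$ runs over the paths that start in $B$ and stop at their $k$-th return to $B$, and $\psi_w$ is the sum of $\psi$ along $w$. Each term is continuous in $\nu[w]$ and is at most $e^{\psi_w}$, and these bounds are summable. Fatou's lemma therefore gives upper semi-continuity, whether or not mass is lost.

Several ingredients are borrowed. From \cite{v} we take the use of inducing, the reduction to locally constant potentials, the mixtures that show sharpness, and the penalization argument of Lemma \ref{lem:pen}. Lemma \ref{lem:sum} is the easy half of the variational principle of Gurevich and Sarig \cite{gu,sa1}. The use of Fatou's lemma is the familiar proof that relative entropy is lower semi-continuous. Our contribution is to apply it to return paths, so that it replaces the theorem of \cite{itv} and everything built on it. The only results we quote are the classical ones in Section \ref{sec:pre}.

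\subsection{An application of the method}
The criterion for the existence of equilibrium states in \cite[Theorem 1.4]{v} combines inequality \eqref{eq:main} with a compactness result, \cite[Theorem 1.1]{v}, which is also proved there by means of the auxiliary shift. We obtain that result directly from Lemma \ref{lem:sum}. It plays no role in the proof of Theorem \ref{main}.

\subsection{Organization of the article}
\begin{itemize}
\item Section \ref{sec:pre}: We fix notation and state the classical facts that we need.
\item Section \ref{sec:inf}: We write the pressure at infinity as a limit of pressures.
\item Section \ref{sec:usc}: We establish the formula above and prove Theorem \ref{main}.
\item Section \ref{sec:comp}: We deduce the compactness result.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Countable Markov shifts}
Fix a directed graph with vertex set $\N$. The space $\Sigma$ consists of the infinite walks $x=(x_0,x_1,\ldots)$ in the graph, and $\sigma$ is the left shift. A \emph{path of length $n\ge1$} is a finite walk $w=a_0a_1\ldots a_n$. The shift is \emph{transitive} if there is a path from any symbol to any other, and we assume this throughout.

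The \emph{cylinder} $[u]$ is the set of points that begin with the word $u$. For $B\subseteq\N$ we put $[B]=\bigcup_{a\in B}[a]$. Measures $\nu_n$ \emph{converge on cylinders} to $\nu$ if $\nu_n[u]\to\nu[u]$ for every $u$.

Let $\var_m(\phi)$ be the supremum of $|\phi(x)-\phi(y)|$ over the pairs $x,y$ that share their first $m$ coordinates. Uniform continuity of $\phi$ means that $\var_m(\phi)\to0$. A potential $\psi$ is \emph{locally constant} if $\var_m(\psi)=0$ for some $m$, and \emph{Markov} if $\var_2(\psi)=0$. For a Markov potential $\psi(x)=\psi(x_0,x_1)$ and a path $w=a_0\ldots a_n$, we write
$$\psi_w=\psi(a_0,a_1)+\cdots+\psi(a_{n-1},a_n).$$

\subsection{Free energy}
Suppose that $P(\phi)<\infty$. Then every $\mu\in\M_\phi(\sigma)$ has finite entropy and satisfies $\phi\in L^1(\mu)$. Let $\M_\phi^{\le1}(\sigma)$ be the set of measures $\nu=\lambda\mu$ with $\lambda\in[0,1]$ and $\mu\in\M_\phi(\sigma)$. This set is closed under restriction to invariant Borel sets. Define the \emph{free energy} of $\nu=\lambda\mu$ by
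$$F_\phi(\nu)=\lambda\Big(h_\mu(\sigma)+\int\phi\,d\mu\Big).$$
Entropy is affine and non-negative. Hence, whenever $\nu$, $\nu'$ and $\nu+\nu'$ lie in $\M_\phi^{\le1}(\sigma)$,
\begin{equation}\label{eq:F}
F_\phi(\nu+\nu')=F_\phi(\nu)+F_\phi(\nu')\qquad\text{and}\qquad\int\phi\,d\nu\le F_\phi(\nu)\le\nu(\Sigma)P(\phi).
\end{equation}

\subsection{Inducing and generators}
Let $\nu\in\M_\phi^{\le1}(\sigma)$, let $A$ be a Borel set with $\nu(A)>0$, and let $X$ be the invariant set of points whose orbits visit $A$ infinitely often. By Poincar\'e recurrence, $\nu(A\setminus X)=0$. The first return map $T=\sigma^\tau$ of $A$ preserves $\bar\nu=\nu|_A/\nu(A)$. Put $\bar\phi=\sum_{i<\tau}\phi\circ\sigma^i$.

Kac's formula \cite{k} says that $\bar\phi\in L^1(\bar\nu)$ and $\int_X\phi\,d\nu=\nu(A)\int\bar\phi\,d\bar\nu$. Abramov's formula \cite{a} says that $\nu|_X/\nu(X)$ has entropy $h_{\bar\nu}(T)\,\nu(A)/\nu(X)$. Together they give
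\begin{equation}\label{eq:AK}
F_\phi(\nu|_X)=\nu(A)\Big(h_{\bar\nu}(T)+\int\bar\phi\,d\bar\nu\Big).
\end{equation}
These formulas are often stated for ergodic automorphisms. The form above follows by passing to the natural extension and integrating over the ergodic decomposition.

We also use the Kolmogorov--Sinai theorem for countable partitions (see \cite{r}). Let $\alpha$ be a countable partition with $H_{\bar\nu}(\alpha)<\infty$ such that the partitions $\alpha_k=\bigvee_{i<k}T^{-i}\alpha$ generate the $\sigma$-algebra modulo null sets. Then
\begin{equation}\label{eq:KS}
h_{\bar\nu}(T)=\lim_{k\to\infty}\frac1kH_{\bar\nu}(\alpha_k)=\inf_{k\ge1}\frac1kH_{\bar\nu}(\alpha_k).
\end{equation}

\section{Pressure at infinity as a limit of pressures}\label{sec:inf}

Let $f_j=j\,1_{[1]\cup\cdots\cup[j]}$. The next lemma is a variant of an argument in \cite[Section 3.2]{v}. It uses only the definitions of $P$ and $P_\infty$.

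\begin{lemma}\label{lem:pen}
If $P(\phi)<\infty$, then $P(\phi-f_j)$ decreases to $P_\infty(\phi)$. If moreover $P_\infty(\phi)>-\infty$, then some sequence $(\nu_j)_j$ in $\M_\phi(\sigma)$ converges on cylinders to zero and has $F_\phi(\nu_j)\to P_\infty(\phi)$.
\end{lemma}

\begin{proof}
Let $L$ be the limit of the non-increasing sequence $P(\phi-f_j)$. If $\mu_n\to0$ on cylinders, then $\int f_j\,d\mu_n\to0$ for each $j$, so $\limsup_nF_\phi(\mu_n)\le P(\phi-f_j)$. Thus $P_\infty(\phi)\le L$, and we are done if $L=-\infty$.

Otherwise, choose $\nu_j\in\M_\phi(\sigma)$ with
$$F_\phi(\nu_j)-\int f_j\,d\nu_j\ge L-\frac1j.$$
For $j\ge a$ this gives $j\,\nu_j[a]\le P(\phi)-L+1$. So $\nu_j\to0$ on cylinders, and
$$L\le\liminf_{j\to\infty}F_\phi(\nu_j)\le\limsup_{j\to\infty}F_\phi(\nu_j)\le P_\infty(\phi)\le L.\qedhere$$
\end{proof}

\section{Upper semi-continuity of the free energy}\label{sec:usc}

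\subsection{A formula for the free energy}
In this subsection $\psi$ is a Markov potential with $P(\psi)<0$, and $B$ is a finite set of symbols.

\begin{lemma}\label{lem:sum}
The sum of $e^{\psi_w}$ over all paths $w$ that begin and end in $B$ is finite.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a non-empty finite set of paths of length $n$ from a symbol $a$ to itself, and put $Z=\sum_{w\in\Gamma}e^{\psi_w}$. Concatenate paths drawn independently from $\Gamma$ with probabilities $p_w=e^{\psi_w}/Z$. The law $\eta$ of the resulting point is a Bernoulli measure for $\sigma^n$. Its average $\mu=\frac1n\sum_{i<n}\sigma^i_*\eta$ is $\sigma$-invariant and involves finitely many symbols, so $\mu\in\M_\psi(\sigma)$. Under $\sigma^n$, the measures $\sigma_*^i\eta$ are factors of one another, so $nh_\mu(\sigma)=h_\mu(\sigma^n)=h_\eta(\sigma^n)$. Therefore
$$nP(\psi)\ge nF_\psi(\mu)=\sum_{w\in\Gamma}p_w(\psi_w-\log p_w)=\log Z.$$
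Since $\Gamma$ was arbitrary, the sum of $e^{\psi_w}$ over all paths from $a$ to $a$ is at most $\sum_{n\ge1}e^{nP(\psi)}<\infty$.

Appending a fixed path from $b$ to $a$ maps the paths from $a$ to $b$ injectively to paths from $a$ to $a$, and multiplies $e^{\psi_w}$ by a constant. So the sum over the paths from $a$ to $b$ is finite too. Add over $a,b\in B$.
\end{proof}

Let $X_B$ be the set of points with infinitely many coordinates in $B$. Let $W_k$ be the set of paths $a_0\ldots a_n$ such that $a_0,a_n\in B$ and $a_i\in B$ for exactly $k$ indices $i\ge1$. Define
$$G_k(\nu)=\sum_{w\in W_k}\nu[w]\big(\psi_w-\log\nu[w]\big),$$
with $0\log0=0$. The inequality $\log u\le u$, applied to $u=e^s/t$, gives
\begin{equation}\label{eq:dom}
t(s-\log t)\le e^s\qquad(t\ge0,\ s\in\R).
\end{equation}
So the terms of $G_k(\nu)$ are bounded above by the summable family $(e^{\psi_w})_{w\in W_k}$, independently of $\nu$.

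\begin{lemma}\label{lem:formula}
For every $\nu\in\M_\psi^{\le1}(\sigma)$ we have $F_\psi(\nu|_{X_B})=\inf_{k\ge1}\frac1kG_k(\nu)$.
\end{lemma}

\begin{proof}
Put $b=\nu[B]$. If $b=0$, both sides vanish. Otherwise, induce on $A=[B]$. Modulo null sets, $\alpha=\{[w]:w\in W_1\}$ is a partition of $A$, and $\alpha_k=\{[w]:w\in W_k\}$. Paths in $W_k$ have length at least $k$, so these partitions generate.

For $w\in W_k$, the integrable function $\sum_{i<k}\bar\psi\circ T^i$ equals $\psi_w$ on $[w]$. Hence
$$\sum_{w\in W_k}\bar\nu[w]\,\psi_w=k\int\bar\psi\,d\bar\nu,$$
and the series converges absolutely. By \eqref{eq:dom} and Lemma \ref{lem:sum},
$$H_{\bar\nu}(\alpha)\le\sum_{w\in W_1}e^{\psi_w}-\int\bar\psi\,d\bar\nu<\infty,$$
so \eqref{eq:KS} applies. Substituting $\nu[w]=b\,\bar\nu[w]$ in the definition of $G_k$, we get
$$\frac1kG_k(\nu)=b\Big(\frac1kH_{\bar\nu}(\alpha_k)+\int\bar\psi\,d\bar\nu\Big)+\frac bk\log\frac1b.$$
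The last term is non-negative and tends to zero. By \eqref{eq:KS} and \eqref{eq:AK}, the right-hand side is at least $F_\psi(\nu|_{X_B})$ and converges to it.
\end{proof}

\subsection{Potentials of negative pressure}

\begin{proposition}\label{prop:usc}
Let $\psi$ be a locally constant potential with $P(\psi)<0$. If a sequence $(\mu_n)_n$ in $\M_\psi(\sigma)$ converges on cylinders to $\nu\in\M_\psi^{\le1}(\sigma)$, then
$$\limsup_{n\to\infty}F_\psi(\mu_n)\le F_\psi(\nu).$$
\end{proposition}

\begin{proof}
We may assume that $\psi$ is Markov. Indeed, if $\var_m(\psi)=0$, recode $\Sigma$ by overlapping blocks of $m$ symbols. This gives a conjugate transitive CMS on which $\psi$ depends on one coordinate. Its cylinders correspond to cylinders of $\Sigma$, so convergence on cylinders is preserved.

Fix a finite set $B$ and $k\ge1$. Since $P(\psi)<0$, the part of $\mu_n$ outside $X_B$ has non-positive free energy. So \eqref{eq:F} and Lemma \ref{lem:formula} give
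$$F_\psi(\mu_n)\le F_\psi(\mu_n|_{X_B})\le\frac1kG_k(\mu_n).$$
Each term of $G_k(\mu_n)$ converges to the corresponding term of $G_k(\nu)$ and is at most $e^{\psi_w}$. These bounds are summable, so Fatou's lemma yields $\limsup_nG_k(\mu_n)\le G_k(\nu)$. Take the infimum over $k$, and use Lemma \ref{lem:formula} and \eqref{eq:F} once more:
$$\limsup_{n\to\infty}F_\psi(\mu_n)\le F_\psi(\nu|_{X_B})=F_\psi(\nu)-F_\psi(\nu|_{\Sigma\setminus X_B})\le F_\psi(\nu)+\int_{\Sigma\setminus X_B}|\psi|\,d\nu.$$
By Poincar\'e recurrence, the last integral is at most $\int_{\Sigma\setminus[B]}|\psi|\,d\nu$. This tends to zero as $B$ increases to the whole alphabet, because $\psi\in L^1(\nu)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Fix real numbers $p>P_\infty(\phi)$ and $\e>0$. By Lemma \ref{lem:pen}, some $f=f_j$ satisfies $P(\phi-f)<p$. Choose $m$ with $\var_m(\phi)\le\e$, and define
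$$\psi(x)=\inf_{[x_0\ldots x_{m-1}]}\phi-f(x)-p.$$
This potential is locally constant, and
$$\psi\le\phi-f-p\le\psi+\e.$$
In particular, $\M_\psi(\sigma)=\M_\phi(\sigma)$ and $P(\psi)<0$. Since $f$ is a finite combination of indicators of cylinders, $\int f\,d\mu_n\to\lambda\int f\,d\mu$. Proposition \ref{prop:usc} now gives
\begin{align*}
\limsup_{n\to\infty}F_\phi(\mu_n)&\le\limsup_{n\to\infty}F_\psi(\mu_n)+\lambda\int f\,d\mu+p+\e\\
&\le\lambda\Big(F_\psi(\mu)+\int f\,d\mu\Big)+p+\e\\
&\le\lambda F_\phi(\mu)+(1-\lambda)p+\e.
\end{align*}
Letting $\e\to0$ and $p\downarrow P_\infty(\phi)$ proves \eqref{eq:main}.

If $P_\infty(\phi)>-\infty$, take $(\nu_n)_n$ from Lemma \ref{lem:pen} and set $\mu_n=\lambda\mu+(1-\lambda)\nu_n$. This sequence converges on cylinders to $\lambda\mu$, and $F_\phi(\mu_n)\to\lambda F_\phi(\mu)+(1-\lambda)P_\infty(\phi)$ by \eqref{eq:F}.
\end{proof}

\section{A compactness result}\label{sec:comp}

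The following statement is \cite[Theorem 1.1]{v}.

\begin{proposition}
Let $\phi$ be a potential on a transitive CMS such that $\sup\phi$, $\var_2(\phi)$ and $P(\phi)$ are finite. Let $(\mu_n)_n$ be a sequence in $\M_\phi(\sigma)$ with $\liminf_n\int\phi\,d\mu_n>-\infty$. Then a subsequence converges on cylinders to a measure in $\M_\phi^{\le1}(\sigma)$.
\end{proposition}

\begin{proof}
Take $c>\max\{\sup\phi,P(\phi)\}$ and put $\psi(x)=\inf_{[x_0x_1]}\phi-c$. This Markov potential is negative and has negative pressure. Also $\phi-\psi$ is bounded, so $K=\sup_n\int|\psi|\,d\mu_n$ is finite.

Fix a symbol $a$ and $R>0$, and let $B=\{a\}$. Kac's formula gives $\sum_{w\in W_1}\mu_n[w]\,|\psi_w|\le K$. By Lemma \ref{lem:sum}, only finitely many $w\in W_1$ have $|\psi_w|\le R$. If $j$ exceeds all the symbols in these paths, then for every $n$ and every word $u$ ending in $a$,
\begin{equation}\label{eq:tail}
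\sum_{s>j}\mu_n[us]\le\sum_{s>j}\mu_n[as]\le K/R.
\end{equation}

Pass to a subsequence along which $\ell(u)=\lim_n\mu_n[u]$ exists for every word $u$. By \eqref{eq:tail}, $\ell(u)=\sum_s\ell(us)$. Kolmogorov's extension theorem then provides a measure $\nu$ on $\Sigma$, of mass at most one, with $\nu[u]=\ell(u)$. Fatou's lemma gives $\int|\psi|\,d\nu\le K$, so $\phi\in L^1(\nu)$. It also gives $\nu(\sigma^{-1}[u])\le\nu[u]$. Both sides of this inequality add up to $\nu(\Sigma)$ over the words $u$ with a given number of symbols. Hence equality holds, and $\nu$ is invariant.
\end{proof}

\end{document}
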